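\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\ba}{\mathbf a}
\newcommand{\ff}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
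\newcommand{\bw}{\mathbf w}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\intO}{\int_\Omega}
\newcommand{\dx}{\,d\mathbf x}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\divo}{div}

\begin{document}

\title[A short proof of global regularity]{A short proof of global regularity for systems with $p$-structure depending on the symmetric gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berselli and R\r{u}\v{z}i\v{c}ka on second-order regularity up to the boundary for systems with $(p,\delta)$-structure, $1<p\le2$, $\delta\ge0$, that depend on the symmetric gradient. One integration by parts formula, used twice, shows that the system can be tested with a suitable linear elliptic operator applied to the solution. A Galerkin scheme built on the eigenfunctions of that operator then gives existence and regularity together.
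\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{eq:system}
\begin{aligned}
-\divo\bS(\bD\bu)&=\ff&&\text{in }\Omega,\\
\bu&=\bzero&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
in a bounded domain $\Omega\subset\R^3$, where $\bD\bu=\frac12(\nabla\bu+\nabla\bu^\top)$. The model case is $\bS(\bD\bu)=(\delta+|\bD\bu|)^{p-2}\bD\bu$ with $1<p\le2$ and $\delta\ge0$, but $\bS$ need not have a potential. Such systems arise in the deformation theory of plasticity \cite{FS} and as a pressure-free model of the $p$-Stokes system. The natural way to measure the regularity of their solutions is through
\[
\bF(\bD\bu):=(\delta+|\bD\bu|)^{\frac{p-2}2}\bD\bu .
\]

Seregin and Shilkin \cite{SS} proved that $\bF(\bD\bu)\in W^{1,2}$ up to a flat boundary when $\delta>0$. Berselli and R\r{u}\v{z}i\v{c}ka \cite{BR20} obtained the global result for $C^{2,1}$ domains and all $\delta\ge0$. For operators with a potential they later gave a second proof, based on another approximation of $\bS$ \cite{BRA}. Behn and Diening \cite{BD} treated the model operator for all $1<p<\infty$ and $\delta\geq 0$, and Orlicz growth as well, taking the regularity of their approximate solutions from \cite{BR20}. For recent interior results see \cite{ISSV}.

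The proofs in \cite{BR20,BRA,BD} share one plan. One first needs $W^{2,2}$-regularity for a nonlinear approximate system, which comes from difference quotients. One then estimates tangential derivatives in boundary charts, recovers the normal derivatives from the pointwise equation, and absorbs the errors by making the charts nearly flat. We prove the main theorem of \cite{BR20} without any of these steps.

\begin{theorem}\label{thm:main}
Let $\bS$ have $(p,\delta)$-structure with $p\in(1,2]$ and $\delta\in[0,\infty)$. Let $\Omega\subset\R^3$ be a bounded domain with $C^{2,1}$ boundary, and let $\ff\in L^{p'}(\Omega)$. Then \eqref{eq:system} has a unique weak solution $\bu\in W^{1,p}_0(\Omega)$. It satisfies $\bF(\bD\bu)\in W^{1,2}(\Omega)$, $\bu\in W^{2,\frac{3p}{p+1}}(\Omega)$, and
\begin{equation}\label{eq:main}
\intO|\nabla\bF(\bD\bu)|^2\dx\le C\big(\|\ff\|_{p'}^{p'}+\delta^p\big).
\end{equation}
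The constant $C$ depends only on the characteristics of $\bS$, on $|\Omega|$, and on the $C^{2,1}$-norms of the local description of $\partial\Omega$ fixed in Section~\ref{sec:boundary}.
\end{theorem}

The proof rests on two observations. First, if $\bu$ vanishes on $\partial\Omega$, then on $\partial\Omega$ the full gradient $\nabla\bu$ is a linear function of $\bD\bu$. Subtracting this function from $\nabla\bu$ gives a field with zero trace. This lets us test with $\Delta\bu$ on all of $\Omega$, at the price of terms in which one factor is a tangential derivative or is of lower order. Adding a large multiple of a tangential Laplacian $\Delta_\tau\bu$ to the test function absorbs these terms. Second, the resulting inequality holds for \emph{every} $\bu\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$, whether or not it solves an equation. It therefore applies to Galerkin approximations by eigenfunctions of $L=\Delta+K\Delta_\tau$, for which $L\bu$ is an admissible test function. A single passage to the limit then covers all $\delta\geq0$. Apart from basic facts on Sobolev spaces, we use only Korn's inequality, Brouwer's theorem and the $W^{2,2}$-theory of scalar linear equations. A small modification covers $C^{1,1}$ domains (Remark~\ref{rem:C11}).

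Several ingredients have a history. Exchanging a normal and a tangential derivative by integration by parts is the key idea of \cite{SS}, also used in \cite{BR20}; our inequality \eqref{eq:full} is a global variant of it. Proposition~\ref{prop:angle} is an ``acute angle'' inequality in the tradition of Sobolevski\u{\i} \cite{So} and Ladyzhenskaya; see Skrypnik \cite{Sk} for the use of such inequalities in nonlinear problems. Eigenfunction bases are a standard way to obtain second-order estimates in the space-periodic case \cite{MNRR}. Global integral identities are central to the work of Cianchi and Maz'ya \cite{CM} on the $p$-Laplace system. The regularization in Lemma~\ref{lem:mollify} follows \cite[Section~3.1]{BDR}. What we add is the choice of $L$, the inequality for it, and its use in the Galerkin scheme.

\section{Preliminaries}

\subsection{Notation}
We sum over repeated indices from $1$ to $3$ and write $(\nabla\bu)_{ij}=\partial_ju_i$, $(\divo\bT)_i=\partial_jT_{ij}$ and $(\ba\otimes\bv)_{ij}=a_iv_j$. A dot denotes the Euclidean scalar product of vectors or tensors, and $\M$ is the six-dimensional space of symmetric $3\times3$ matrices. The norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$. Constants $C$ depend only on the quantities listed in Theorem~\ref{thm:main}. In particular, they never depend on $\delta$.

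The identity $\partial_j\partial_ku_i=\partial_jD_{ik}\bu+\partial_kD_{ij}\bu-\partial_iD_{jk}\bu$ gives
\begin{equation}\label{eq:hessian}
|\nabla^2\bu|\le3|\nabla\bD\bu| .
\end{equation}
The inequalities of Korn and Poincar\'e (see, e.g., \cite{MNRR}) give
\begin{equation}\label{eq:korn}
\|\bv\|_{1,p}\le C(p,|\Omega|)\,\|\bD\bv\|_p\qquad\text{for all }\bv\in W^{1,p}_0(\Omega).
\end{equation}

\subsection{$(p,\delta)$-structure}
Throughout, $1<p\le2$. We use the definition from \cite{BR20}.

\begin{definition}
Let $\varphi(t)=\int_0^t(\delta+s)^{p-2}s\,ds$. Let $\bS\colon\R^{3\times3}\to\M$ be continuous, of class $C^1$ away from $\bzero$, with $\bS(\bzero)=\bzero$ and $\bS(\bP)=\bS(\bP^\sym)$. Then $\bS$ has \emph{$(p,\delta)$-structure} if there are $\kappa_0,\kappa_1>0$ such that
\[
\partial_{kl}S_{ij}(\bP)Q_{ij}Q_{kl}\ge\kappa_0\,\varphi''(|\bP^\sym|)\,|\bQ^\sym|^2,\qquad
|\partial_{kl}S_{ij}(\bP)|\le\kappa_1\,\varphi''(|\bP^\sym|)
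\]
whenever $\bP^\sym\ne\bzero$. The numbers $p,\kappa_0,\kappa_1$ are the \emph{characteristics} of $\bS$.
\end{definition}

From now on we regard $\bS$ as a map on $\M$, with derivative $\bS'$, and put
\[
\omega_\delta(\bP):=(\delta+|\bP|)^{p-2}.
\]
Since $(p-1)\,\omega_\delta(\bP)\le\varphi''(|\bP|)\le\omega_\delta(\bP)$, there is $\kappa>0$, depending only on the characteristics, such that for all $\bP,\bQ\in\M$ with $\bP\ne\bzero$
\begin{equation}\label{eq:structure}
\bS'(\bP)\bQ\cdot\bQ\ge\kappa\,\omega_\delta(\bP)|\bQ|^2,\qquad
|\bS'(\bP)\bQ|\le\kappa^{-1}\omega_\delta(\bP)|\bQ| .
\end{equation}
Integration along segments shows that $\bS$ is strictly monotone. Since $\omega_\delta(\bP)\le\omega_\delta(t\bP)\le t^{p-2}\omega_\delta(\bP)$ for $0<t\le1$, it also shows that
\begin{equation}\label{eq:growth}
\bS(\bP)\cdot\bP\ge\kappa\,\omega_\delta(\bP)|\bP|^2\ge\frac\kappa2\big(|\bP|^p-\delta^p\big),\qquad
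|\bS(\bP)|\le C\,\omega_\delta(\bP)|\bP| .
\end{equation}
For the second inequality, distinguish the cases $|\bP|\ge\delta$ and $|\bP|<\delta$.

\begin{lemma}\label{lem:mollify}
There are maps $\bS_\varepsilon\in C^\infty(\M,\M)$, $\varepsilon>0$, with $\bS_\varepsilon(\bzero)=\bzero$, which converge to $\bS$ locally uniformly as $\varepsilon\to0$ and satisfy \eqref{eq:structure} with $\delta+\varepsilon$ in place of $\delta$. The new constant $\kappa$ depends only on the characteristics of $\bS$.
\end{lemma}

\begin{proof}
Let $\rho_\varepsilon$ be a standard mollifier on $\M$, supported in the ball of radius $\varepsilon$, and set $\bS_\varepsilon:=\rho_\varepsilon*\bS-(\rho_\varepsilon*\bS)(\bzero)$. The convergence is clear. As $\bS$ is $C^1$ away from one point and $\bS'$ is locally integrable, we have $\bS_\varepsilon'=\rho_\varepsilon*\bS'$. Hence $\bS_\varepsilon$ satisfies \eqref{eq:structure} with the weight $\rho_\varepsilon*\omega_\delta$, and it suffices to show that
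\[
\omega_{\delta+\varepsilon}\le\rho_\varepsilon*\omega_\delta\le C\,\omega_{\delta+\varepsilon}.
\]
The lower bound follows from $p\le2$. If $\delta+|\bP|\ge2\varepsilon$, the upper bound holds because $\delta+|\bP-\bR|\ge\frac13(\delta+\varepsilon+|\bP|)$ for $|\bR|\le\varepsilon$. If $\delta+|\bP|<2\varepsilon$, then
\[
(\rho_\varepsilon*\omega_\delta)(\bP)\le C\varepsilon^{-6}\int_{|\bR|<3\varepsilon}|\bR|^{p-2}\,d\bR\le C\varepsilon^{p-2}\le C\,\omega_{\delta+\varepsilon}(\bP).\qedhere
\]
\end{proof}

\subsection{Weak solutions}
A \emph{weak solution} of \eqref{eq:system} is a field $\bu\in W^{1,p}_0(\Omega)$ with
\begin{equation}\label{eq:weak}
\intO\bS(\bD\bu)\cdot\bD\bv\dx=\intO\ff\cdot\bv\dx\qquad\text{for all }\bv\in W^{1,p}_0(\Omega).
\end{equation}
By strict monotonicity and \eqref{eq:korn} there is at most one. So it is enough to construct one weak solution with the asserted regularity. For this we use the following classical fact about scalar linear equations \cite[Theorems 8.12 and 8.37]{GT}. No constant from it enters our estimates.

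\begin{lemma}\label{lem:eigen}
Let $\bA\colon\overline\Omega\to\M$ be Lipschitz continuous and uniformly positive definite. Then there are $\psi_m\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ and $\lambda_m>0$, $m\in\mathbb N$, such that $-\divo(\bA\nabla\psi_m)=\lambda_m\psi_m$ for each $m$, and the span of the $\psi_m$ is dense in $W^{1,2}_0(\Omega)$.
\end{lemma}

\subsection{The boundary and tangential derivatives}\label{sec:boundary}
Fix a local description of $\partial\Omega$. This consists of finitely many open cylinders covering $\partial\Omega$, in each of which $\Omega$ is, after a rigid motion, the region above the graph of a $C^{2,1}$-function $a_m$, and of smooth functions $\xi_m$, compactly supported in these cylinders, whose sum is $1$ on $\partial\Omega$. In the $m$-th cylinder let $\bnu_m=(\nabla a_m,-1)/\sqrt{1+|\nabla a_m|^2}$ in local coordinates. Then
\[
\bnu:=\sum_m\xi_m\bnu_m\in W^{2,\infty}(\Omega)
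\]
equals the outer unit normal on $\partial\Omega$. The local description enters our estimates only through $\|\bnu\|_{2,\infty}$. On all of $\Omega$ we define
\[
\partial_\nu:=\nu_k\partial_k,\qquad
\partial_{\tau_j}:=\partial_j-\nu_j\partial_\nu,\qquad
\nabla_\tau:=(\partial_{\tau_1},\partial_{\tau_2},\partial_{\tau_3}),
\]
and
\[
\bB:=(\bI-\bnu\otimes\bnu)^2,\qquad\Delta_\tau\bu:=\divo(\nabla\bu\,\bB).
\]
The matrix $\bB$ is symmetric and positive semidefinite, and $B_{kl}\,\partial_kg\,\partial_lh=\nabla_\tau g\cdot\nabla_\tau h$ for functions $g,h$.

\begin{lemma}\label{lem:trace}
Let $\bu\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ and $\bE:=\bD\bu$. Set
\[
\bw:=2\bE\bnu-(\bnu\cdot\bE\bnu)\bnu,\qquad\bV:=\nabla\bu-\bw\otimes\bnu .
\]
Then $\bV$ and $\nabla\bu\,\bB$ belong to $W^{1,2}_0(\Omega)$, and almost everywhere in $\Omega$
\begin{equation}\label{eq:w}
\begin{aligned}
|\bw|&\le C|\bE|,&|\nabla_\tau\bw|&\le C(|\nabla_\tau\bE|+|\bE|),\\
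|\nabla\bw|&\le C(|\nabla\bE|+|\bE|),\qquad&|\bV|+|\nabla\bV|&\le C(|\nabla\bE|+|\nabla\bu|).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $\bu$ has zero trace, the trace of $\nabla\bu$ is $\ba\otimes\bnu$ with $\ba=\partial_\nu\bu$. On $\partial\Omega$ we therefore have $2\bE\bnu=\ba+(\ba\cdot\bnu)\bnu$ and $\bnu\cdot\bE\bnu=\ba\cdot\bnu$. Hence $\bw=\ba$ and $\bV=\bzero$ there. Also $\bB\bnu=\bzero$ on $\partial\Omega$, so $\nabla\bu\,\bB$ has zero trace. The bounds follow from the product rule and \eqref{eq:hessian}.
\end{proof}

\section{Proof of the main result}

\subsection{Estimates for second derivatives}
For tensor fields $\bT,\bU\in W^{1,2}(\Omega)$ put
\[
N(\bT,\bU):=\partial_kT_{ij}\,\partial_jU_{ik}-\partial_jT_{ij}\,\partial_kU_{ik}.
\]
If $\bU\in C_0^\infty(\Omega)$, each of the two products has the integral $-\intO T_{ij}\,\partial_j\partial_kU_{ik}\dx$. By density,
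\begin{equation}\label{eq:null}
\intO N(\bT,\bU)\dx=0\qquad\text{for all }\bT\in W^{1,2}(\Omega),\ \bU\in W^{1,2}_0(\Omega).
\end{equation}
We apply this formula to the two fields of Lemma~\ref{lem:trace}.

\begin{lemma}\label{lem:two}
Let $\bT\in W^{1,2}(\Omega)$ be symmetric, $\bu\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ and $\bE:=\bD\bu$. Then
\begin{align}
\begin{split}
\intO\nabla\bT\cdot\nabla\bE\dx&\le\intO\divo\bT\cdot\Delta\bu\dx\\
&\quad+C\intO\big(|\nabla\bT||\nabla_\tau\bE|+|\nabla_\tau\bT||\nabla\bE|+|\nabla\bT||\bE|\big)\dx,
\end{split}\label{eq:full}\\
\begin{split}
\intO\nabla_\tau\bT\cdot\nabla_\tau\bE\dx&\le\intO\divo\bT\cdot\Delta_\tau\bu\dx\\
&\quad+C\intO\big(|\nabla\bT||\bE|+|\bT||\nabla\bE|+|\bT||\nabla\bu|\big)\dx.
\end{split}\label{eq:tang}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{eq:null} with $\bU=\bV$ says that $N(\bT,\nabla\bu)$ and $N(\bT,\bw\otimes\bnu)$ have the same integral. Since $\bT$ is symmetric,
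\[
N(\bT,\nabla\bu)=\nabla\bT\cdot\nabla\bE-\divo\bT\cdot\Delta\bu .
\]
By the product rule,
\[
N(\bT,\bw\otimes\bnu)=\partial_\nu T_{ij}\,\partial_jw_i-\partial_jT_{ij}\,\partial_\nu w_i
+w_i\big(\partial_kT_{ij}\,\partial_j\nu_k-\partial_jT_{ij}\,\partial_k\nu_k\big).
\]
Insert $\partial_j=\partial_{\tau_j}+\nu_j\partial_\nu$ in the first two terms. The products of two normal derivatives cancel, which leaves
\[
\partial_\nu T_{ij}\,\partial_{\tau_j}w_i-\partial_{\tau_j}T_{ij}\,\partial_\nu w_i .
\]
Now \eqref{eq:full} follows from \eqref{eq:w} and $|\nabla_\tau\bT|\le C|\nabla\bT|$.

Next we take $\bU=\nabla\bu\,\bB$ in \eqref{eq:null}. Again by the symmetry of $\bT$,
\[
N(\bT,\nabla\bu\,\bB)=\nabla_\tau\bT\cdot\nabla_\tau\bE-\divo\bT\cdot\Delta_\tau\bu+\partial_kT_{ij}\,\partial_lu_i\,\partial_jB_{lk}.
\]
In the last term write $\partial_lu_i=w_i\nu_l+V_{il}$. The part containing $\bw$ is bounded by $C|\nabla\bT||\bE|$. In the other part we integrate by parts, using $\bV\in W^{1,2}_0(\Omega)$:
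\begin{equation}\label{eq:commutator}
\intO\partial_kT_{ij}\,V_{il}\,\partial_jB_{lk}\dx=-\intO T_{ij}\,\partial_k\big(V_{il}\,\partial_jB_{lk}\big)\dx .
\end{equation}
By \eqref{eq:w}, the integrand on the right is bounded by $C|\bT|(|\nabla\bE|+|\nabla\bu|)$. This proves \eqref{eq:tang}.
\end{proof}

\begin{proposition}\label{prop:angle}
Let $\bS\in C^1(\M,\M)$ satisfy $\bS(\bzero)=\bzero$ and \eqref{eq:structure} with some $\delta>0$. There are constants $K,C>0$, depending only on $p$, $\kappa$ and $\|\bnu\|_{2,\infty}$, such that the operator $L:=\Delta+K\Delta_\tau$ satisfies
\[
\frac\kappa2\intO\omega_\delta(\bD\bu)|\nabla\bD\bu|^2\dx\le\intO\divo\bS(\bD\bu)\cdot L\bu\dx+C\intO(\delta+|\nabla\bu|)^p\dx
\]
for all $\bu\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$.
\end{proposition}

\begin{proof}
Let $\bE=\bD\bu$, $\bT=\bS(\bE)$ and $\omega=\omega_\delta(\bE)\le\delta^{p-2}$. Since $\bS'$ is bounded, $\bT\in W^{1,2}(\Omega)$. The chain rule, \eqref{eq:structure} and \eqref{eq:growth} give
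\[
\nabla\bT\cdot\nabla\bE\ge\kappa\,\omega|\nabla\bE|^2,\qquad|\nabla\bT|\le\kappa^{-1}\omega|\nabla\bE|,\qquad|\bT|\le C\omega|\bE| .
\]
The first two inequalities also hold with $\nabla_\tau$ in place of $\nabla$. Define the finite numbers $X,Y,Z\ge0$ by
\[
X^2=\intO\omega|\nabla\bE|^2\dx,\qquad Y^2=\intO\omega|\nabla_\tau\bE|^2\dx,\qquad Z^2=\intO(\delta+|\nabla\bu|)^p\dx .
\]
Both $\omega|\bE|^2$ and $|\bT||\nabla\bu|$ are bounded by $C(\delta+|\nabla\bu|)^p$. Hence Lemma~\ref{lem:two} and the Cauchy--Schwarz inequality yield, with $C_0=C_0(p,\kappa,\|\bnu\|_{2,\infty})$,
\begin{align}
\kappa X^2&\le\intO\divo\bT\cdot\Delta\bu\dx+C_0X(Y+Z),\label{eq:X}\\
\kappa Y^2&\le\intO\divo\bT\cdot\Delta_\tau\bu\dx+C_0Z(X+Z).\label{eq:Y}
\end{align}
Choose $K:=C_0^2/\kappa^2$, so that $C_0XY\le\frac\kappa4X^2+K\kappa Y^2$. Adding $K$ times \eqref{eq:Y} to \eqref{eq:X}, we get
\[
\frac{3\kappa}4X^2\le\intO\divo\bT\cdot L\bu\dx+C_0(1+K)XZ+C_0KZ^2 .
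\]
Young's inequality applied to $XZ$ finishes the proof.
\end{proof}

\subsection{Galerkin approximation and passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bS_n$ be the map of Lemma~\ref{lem:mollify} for $\varepsilon=1/n$, and put
\[
\delta_n:=\delta+\tfrac1n,\qquad\bF_n(\bP):=(\delta_n+|\bP|)^{\frac{p-2}2}\bP,\qquad M_n:=\|\ff\|_{p'}^{p'}+\delta_n^p .
\]
All $\bS_n$ satisfy \eqref{eq:structure} and \eqref{eq:growth}, with $\delta_n$ in place of $\delta$ and with the same $\kappa$. So Proposition~\ref{prop:angle} holds for all of them with one operator $L$. This operator acts on each component as $\divo(\bA\nabla\,\cdot\,)$, where $\bA=\bI+K\bB\ge\bI$. Take the eigenfunctions $\psi_m$ from Lemma~\ref{lem:eigen}, and let $H_n$ be the space of vector fields whose components lie in the span of $\psi_1,\dots,\psi_n$. Then
\[
H_n\subset W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)\qquad\text{and}\qquad LH_n\subset H_n .
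\]

\smallskip\noindent\emph{Step 1: approximate solutions.}
By \eqref{eq:growth}, \eqref{eq:korn} and Young's inequality,
\[
\intO\big(\bS_n(\bD\bv)\cdot\bD\bv-\ff\cdot\bv\big)\dx\ge\frac\kappa4\|\bD\bv\|_p^p-CM_n\qquad\text{for all }\bv\in H_n .
\]
The right-hand side is positive outside a bounded subset of $H_n$. Brouwer's theorem therefore provides $\bu_n\in H_n$ with
\begin{equation}\label{eq:galerkin}
\intO\bS_n(\bD\bu_n)\cdot\bD\bv\dx=\intO\ff\cdot\bv\dx\qquad\text{for all }\bv\in H_n .
\end{equation}
The choice $\bv=\bu_n$ and \eqref{eq:korn} give
\begin{equation}\label{eq:energy}
\intO(\delta_n+|\nabla\bu_n|)^p\dx\le CM_n .
\end{equation}

\smallskip\noindent\emph{Step 2: second derivatives.}
Write $\bE_n=\bD\bu_n$ and $\omega_n=\omega_{\delta_n}(\bE_n)$. We take $\bv=-L\bu_n\in H_n$ in \eqref{eq:galerkin} and integrate by parts; there is no boundary term, since $L\bu_n\in W^{1,2}_0(\Omega)$. By \eqref{eq:hessian} we have $|L\bu_n|\le C(|\nabla\bE_n|+|\nabla\bu_n|)$. Thus
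\begin{align*}
\intO\divo\bS_n(\bE_n)\cdot L\bu_n\dx&=-\intO\ff\cdot L\bu_n\dx\\
&\le\frac\kappa4\intO\omega_n|\nabla\bE_n|^2\dx+C\intO\Big(\frac{|\ff|^2}{\omega_n}+|\ff||\nabla\bu_n|\Big)\dx .
\end{align*}
Since $p\le2$, Young's inequality gives $|\ff|^2/\omega_n\le|\ff|^{p'}+(\delta_n+|\bE_n|)^p$. By \eqref{eq:energy}, the last integral is therefore at most $CM_n$, and Proposition~\ref{prop:angle} yields
\begin{equation}\label{eq:second}
\intO\omega_n|\nabla\bE_n|^2\dx\le CM_n .
\end{equation}
Direct differentiation shows that $|\nabla\bF_n(\bE_n)|^2\le C\omega_n|\nabla\bE_n|^2$. Together with \eqref{eq:energy} this gives
\begin{equation}\label{eq:Fn}
\|\bF_n(\bE_n)\|_{1,2}^2\le CM_n .
\end{equation}
Now $(\delta_n+|\bE_n|)^{p/2}\le2\big(|\bF_n(\bE_n)|+\delta_n^{p/2}\big)$ and $W^{1,2}(\Omega)\subset L^6(\Omega)$, so $\delta_n+|\bE_n|$ is bounded in $L^{3p}(\Omega)$. Let $q:=\frac{3p}{p+1}\ge p$, so that $\frac1q=\frac12+\frac{2-p}{6p}$. By H\"older's inequality,
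\[
\|\nabla\bE_n\|_q\le\big\|\omega_n^{1/2}\nabla\bE_n\big\|_2\,\big\|\delta_n+|\bE_n|\big\|_{3p}^{\frac{2-p}2}.
\]
In view of \eqref{eq:second}, \eqref{eq:hessian} and \eqref{eq:energy}, the sequence $(\bu_n)$ is bounded in $W^{2,q}(\Omega)$.

\smallskip\noindent\emph{Step 3: the limit.}
By Rellich's theorem, a subsequence satisfies $\bu_n\rightharpoonup\bu$ in $W^{2,q}(\Omega)$, $\bu_n\to\bu$ in $W^{1,p}_0(\Omega)$, and $\bE_n\to\bD\bu$ almost everywhere. Since $\bS_n\to\bS$ and $\bF_n\to\bF$ locally uniformly, also $\bS_n(\bE_n)\to\bS(\bD\bu)$ and $\bF_n(\bE_n)\to\bF(\bD\bu)$ almost everywhere. The first of these sequences is bounded in $L^{p'}(\Omega)$ by \eqref{eq:growth} and \eqref{eq:energy}, and the second in $W^{1,2}(\Omega)$ by \eqref{eq:Fn}. Hence
\[
\bS_n(\bE_n)\rightharpoonup\bS(\bD\bu)\quad\text{in }L^{p'}(\Omega),\qquad
\bF_n(\bE_n)\rightharpoonup\bF(\bD\bu)\quad\text{in }W^{1,2}(\Omega).
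\]
Passing to the limit in \eqref{eq:galerkin}, we obtain \eqref{eq:weak} for all $\bv\in\bigcup_nH_n$. This space is dense in $W^{1,2}_0(\Omega)$, and hence in $W^{1,p}_0(\Omega)$. So $\bu$ is the weak solution, and it belongs to $W^{2,q}(\Omega)$. Finally, \eqref{eq:main} follows from \eqref{eq:Fn} by weak lower semicontinuity of the norm.
\end{proof}

\begin{remark}\label{rem:C11}
Behn and Diening \cite{BD} note that the $C^{2,1}$ assumption is a technical one. Indeed, Theorem~\ref{thm:main} holds for bounded $C^{1,1}$ domains, with $C$ depending on the characteristics and on $\Omega$. Lemma~\ref{lem:eigen} is still valid for such domains \cite[Theorem~2.2.2.3]{Gr}, and second derivatives of $\bnu$ occur only in \eqref{eq:commutator}.

Let $d$ be the distance to $\partial\Omega$, and let $\bnu$ be the Whitney extension of the Lipschitz continuous unit normal \cite[Chapter~VI, \S2]{St}. It is Lipschitz on $\overline\Omega$, smooth in $\Omega$, and satisfies $|\nabla^2\bnu|\le C/d$. We use Hardy's inequality $\|\bV/d\|_r\le C\|\nabla\bV\|_r$ for $\bV\in W^{1,r}_0(\Omega)$, $1<r<\infty$. With $r=2$ it justifies \eqref{eq:commutator} by density. With $r=p$ it bounds the right-hand side of \eqref{eq:commutator} by $C\|\bT\|_{p'}\|\nabla\bV\|_p$. In the notation of the proof of Proposition~\ref{prop:angle}, estimates \eqref{eq:growth}, \eqref{eq:w} and H\"older's inequality give
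\[
\|\bT\|_{p'}\le CZ^{2/p'},\qquad\|\nabla\bV\|_p\le C\big(XZ^{(2-p)/p}+Z^{2/p}\big).
\]
The product is at most $CZ(X+Z)$. So \eqref{eq:Y} remains true, and the rest of the proof is unchanged.
\end{remark}

\end{document}
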